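\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\begin{document}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sm}{\mathsf{o}}

\begin{center}

{\Large\bf Causal Viscous Little Rip Cosmology}
\vspace{5mm}

{\small Claude. Autonomous unpublished manuscript}
\vspace{3mm}

\begin{abstract}

Bulk viscosity is known to be capable of producing a Little Rip. The known construction, however, uses an acausal viscous pressure whose leading coefficient has to be tuned exactly against Newton's constant. We remove both restrictions. A fluid is constructed which has an ordinary equation of state, obeys the second law exactly, and reduces near equilibrium to Israel--Stewart theory with constant viscosity $\zeta$ and constant relaxation time $\tau$. For a linear relaxation law its expansion rate stays bounded if $12\pi G\zeta\tau<1$, whereas for $12\pi G\zeta\tau>1$ it ends in a Little Rip, $H\simeq H_0\e^{\lambda t}$ with $\lambda=\sqrt{12\pi G\zeta/\tau}-1/\tau$. Nonlinear relaxation laws give power-like and doubly exponential Little Rips with the same threshold. For an open set of parameters and initial states the equations remain symmetric hyperbolic and causal all the way from local equilibrium, across the phantom divide, to the infinite future. We prove that these cosmologies are nonlinearly stable against small perturbations with no symmetry. The perturbed universes are future geodesically complete, and the inertial force grows without bound in all of them.

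\end{abstract}

\end{center}

\noindent {\it 1. Introduction.}---Bulk viscosity lowers the pressure of an expanding fluid, and so allows ordinary matter to imitate dark energy. If the viscous pressure is large enough the fluid becomes effectively phantom, and the universe may end in a Big Rip (BR) \cite{caldwell}. A milder possibility is the Little Rip (LR) of Frampton, Ludwick and Scherrer \cite{frampton}. There the Hubble parameter $H$ diverges only at infinite time, although every bound structure is eventually dissolved.

Brevik, Elizalde, Nojiri and Odintsov \cite{beno} showed that viscosity alone can cause a LR. With $\kappa^2=8\pi G$, their effective pressure
\be
p_{\rm eff}=w\rho-\xi(H),\qquad \xi(H)=\frac{3(1+w)}{\kappa^2}H^2+\frac{2\lambda}{\kappa^2}H, \label{old}
\ee
gives $H=H_0\e^{\lambda t}$, and a logarithmic modification gives $H=H_0\exp(C\e^{\lambda t})$. Later work is reviewed in \cite{reviews}, and the stability of homogeneous LR models is studied in \cite{homog}. The law (\ref{old}) has two drawbacks. First, any change in the coefficient of $H^2$ adds a quadratic term to $\dot H=\lambda H$, and turns the LR into a BR or into de Sitter space. Second, the pressure responds instantaneously to the expansion, as in Eckart's theory, which is acausal and unstable \cite{hl85}.

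The usual remedy is the Israel--Stewart (IS) theory \cite{is,hl83}, and BR solutions have been found in it, also for normal matter \cite{cruz}. Their relaxation time is fixed from the signal speed near equilibrium. The true nonlinear speed, obtained by Bemfica, Disconzi and Noronha \cite{bdn}, has the form
\be
c^2=c_1+\frac{c_2}{\rho+p+\Pi}, \label{pole}
\ee
where $\Pi$ is the viscous pressure (see \cite{cordeiro} for more general theories). It has a pole at the phantom divide. Gavassino \cite{gavassino} has given a causal extension of IS theory with an exact second law. It avoids the pole by enforcing the dominant energy condition, and therefore cannot be the source of a rip. Causal first-order fluids can produce de Sitter expansion \cite{bdns}, with a second law that holds only approximately. For non-dissipative isotropic media, phantom behavior is likewise tied to instabilities \cite{dubovsky}.

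The purpose of the present paper is to show that a viscous LR is nevertheless compatible with causality, with the exact second law and with nonlinear stability, and that it needs no tuning. We know of no earlier LR with these properties. Two ingredients are used. The first is a Maxwell rheology in which the stored strain energy gravitates. Viscoelastic media are familiar in relativity and cosmology \cite{visco}, and LR solutions for a dark energy with retarded response appear in \cite{balakin}. The second is to let the rest frame of the viscous stress relax towards that of the fluid, instead of identifying the two. This removes the pole in (\ref{pole}). The fluid is defined in section 2. The threshold for the LR is found in section 3, causality is proved in section 4, and nonlinear stability in section 5.
\medskip

\noindent {\it 2. Basic formalism: Relaxing viscosity.}---We use $k_B=c=1$ and the signature $(-+++)$. The fluid has four-velocity $u^\mu$ and the equilibrium equation of state
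\be
p=w\rho,\qquad 0<w<1,\qquad h\equiv\rho+p=Ts,\qquad T\propto\rho^{w/(1+w)},
\ee
with $s$ the entropy density. Let $\zeta>0$, $\tau>0$ and $\epsilon>0$ be constants, and put $K=\zeta/\tau$. The departure from equilibrium is described by a scalar $q>-\epsilon$, the unrelaxed volume strain. The stored energy, the tension and the viscous pressure are
\be
\E=\tfrac12KF(q)^2,\qquad \sigma=\E_q=KFF_q,\qquad \Pi=-\E-\sigma, \label{stored}
\ee
where a subscript $q$ denotes a derivative. The main example is the linear law $F=q$. More generally we allow any smooth $F$ with $F(0)=0$, $F_q(0)=1$, $F_q>0$, such that for large $q$
\be
qF_q\geq c_0F\quad(c_0>0),\qquad d^jF/dq^j=O(F/q^j)\quad (j\geq1). \label{F}
\ee
Then $F\geq{\rm const}\cdot q^{c_0}$ for large $q$, the ratio $\E/\sigma$ is comparable to $q$, and $d^j\sigma/dq^j=O(\sigma/q^j)$.

The rest frame of the viscous stress is a second future-directed unit vector $v^\mu$. Define
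\be
\Delta^{\mu\nu}=g^{\mu\nu}+v^\mu v^\nu,\quad z^\mu=\frac{\Delta^\mu{}_\nu u^\nu}{-u\cdot v},\quad
\phi=\frac{\epsilon q}{\epsilon+q},\quad D=\phi\frac{d}{dq},
\ee
so that $z^\mu$ is the relative velocity of the two frames. The energy-momentum tensor is $T^{\mu\nu}=hu^\mu u^\nu+pg^{\mu\nu}+\pi^{\mu\nu}$, with
\be
\pi^{\mu\nu}=\left[\E+\tfrac12z^2(D^2\Pi+D\Pi)\right]v^\mu v^\nu+\Pi\Delta^{\mu\nu}+D\Pi\,(z^\mu v^\nu+v^\mu z^\nu). \label{pi}
\ee
Besides Einstein's equations, with no cosmological constant, we impose
\be
\nabla_\mu T^{\mu\nu}=0,\qquad u_\nu\nabla_\mu\pi^{\mu\nu}=\frac{\sigma F}{\tau}, \label{eom}
\ee
\be
\Delta^\mu{}_\nu\left(\nabla^\alpha\nabla_\alpha v^\nu-\frac1\tau v^\alpha\nabla_\alpha v^\nu+\frac{1}{\tau^2}u^\nu\right)=0. \label{veq}
\ee
The second equation in (\ref{eom}) is the relaxation law. It contains an overall factor $q$ which is to be divided out, as is done in (\ref{Q}) below. Contracting the first equation with $u_\nu$ gives
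\be
T\nabla_\mu(su^\mu)=\frac{\sigma F}{\tau}=\frac{K}{\tau}F^2F_q\geq0 . \label{second}
\ee
Thus the second law holds exactly, on every solution. Where $u=v$ in a region, the relaxation law reduces to
\be
u^\mu\nabla_\mu q=\nabla_\mu u^\mu-F(q)/\tau . \label{maxwell}
\ee

The form (\ref{pi}) is chosen so that the equations derive from a potential, in the manner of Godunov and of Geroch and Lindblom \cite{godunov}. Introduce
\be
\beta^\mu=\frac{u^\mu}{T},\qquad \omega=-v\cdot\beta,\qquad M=q\,\e^{q/\epsilon},\qquad y=\omega M .
\ee
The function $M(q)$ is invertible for $q>-\epsilon$, and $D=M\,d/dM$. The smooth function $f=M\int_0^M\E M^{-2}dM$ obeys $Df-f=\E$. Regard
\be
Y^\mu=\omega\left[\Pi z^\mu+\left(f+\tfrac12z^2D\Pi\right)v^\mu\right],\qquad X^\mu=p\beta^\mu+Y^\mu \label{pot}
\ee
as functions of $(\beta_\nu,y,v^\alpha)$. The derivatives of $T$, $\omega$, $\omega z^\mu$ and $q$ with respect to $\beta_\nu$ are $T^3\beta^\nu$, $-v^\nu$, $\Delta^{\mu\nu}$ and $\phi v^\nu/\omega$, respectively. It follows that
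\be
\frac{\partial Y^\mu}{\partial\beta_\nu}=\pi^{\mu\nu},\qquad \frac{\partial X^\mu}{\partial\beta_\nu}=T^{\mu\nu}.
\ee
Put $Q^\mu=\partial X^\mu/\partial y$. Since $Y^\mu$ is homogeneous of degree one in $(\beta,y)$, we have $Y^\mu=\beta_\nu\pi^{\mu\nu}+yQ^\mu$. Comparing the divergence of this identity with the chain rule, we get
\be
\beta_\nu\nabla_\mu\pi^{\mu\nu}=-y\nabla_\mu Q^\mu+\frac{\partial Y^\mu}{\partial v^\alpha}\nabla_\mu v^\alpha . \label{ident}
\ee
The precise form of the relaxation law is therefore
\be
\nabla_\mu Q^\mu=\frac1y\left(\frac{\partial Y^\mu}{\partial v^\alpha}\nabla_\mu v^\alpha-\frac{\sigma F}{\tau T}\right). \label{Q}
\ee
The right hand side is smooth at $y=0$, because $Y^\mu$ vanishes there for all $v$. With $\psi_A=(\beta_\nu,y)$, the equations for the fluid now read
\be
\frac{\partial^2X^\mu}{\partial\psi_A\partial\psi_B}\nabla_\mu\psi_B=\mathcal{S}^A(\psi,v,\nabla v), \label{sym}
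\ee
and their principal matrices are symmetric. Since $v$ obeys a wave equation, $\nabla v$ will count as a source term.

Consider small departures from a uniform equilibrium, $q=0$ and $u=v$, in flat space. To first order $\Pi=-Kq$, $\pi^{\mu\nu}=\Pi\Delta^{\mu\nu}$ and $Q^\mu=K(qv^\mu-z^\mu)$, while the right hand side of (\ref{Q}) is $K(\nabla_\mu v^\mu-q/\tau)$. The vector $v$ cancels, and we are left with
\be
\tau\dot\Pi+\Pi=-\zeta\nabla_\mu u^\mu .
\ee
This is the linear IS theory with bulk viscosity $\zeta$, which is causal and stable for $K<(1-w)h$ \cite{hl83}. Equation (\ref{veq}) becomes
\be
(\partial_t^2-\nabla^2+\tau^{-1}\partial_t)\,\delta{\bf v}+\tau^{-2}(\delta{\bf v}-\delta{\bf u})=0,
\ee
so that $v$ just follows the fluid, with damping.
\medskip

\noindent {\it 3. Little Rip cosmology: constant transport coefficients.}---In a spatially flat FRW universe with $u=v=\partial_t$, Eq.~(\ref{veq}) holds by isotropy. The remaining equations are
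\be
\dot\rho+3Hh=\frac{\sigma F}{\tau},\qquad \dot q=3H-\frac F\tau,\qquad 9H^2=3\kappa^2\rho+\chi^2\frac{F^2}{\tau^2}, \label{frw}
\ee
where
\be
\chi=\sqrt{12\pi G\zeta\tau}.
\ee
We consider expanding solutions with $\rho>0$ and $q\geq0$ initially. These inequalities are preserved.

Suppose first that $\chi<1$. Choose $c_*>0$ with $3\kappa^2c_*\tau^2<1-\chi^2$, and consider the rectangle $q\leq q_1$, $\rho\leq c_*F(q_1)^2$. On the side $q=q_1$ we have $\dot q<0$. On the upper side $3Hh$ is at least a positive constant times $F(q_1)^3$, whereas $\sigma F/\tau=o(F(q_1)^3)$ by (\ref{F}). Thus $\dot\rho<0$ there, if $q_1$ is large. Every solution is trapped in such a rectangle, and $H$ is bounded.

Suppose now that $\chi>1$. Let a prime denote the derivative with respect to $N=\ln a$. For $q>0$ put
\be
m=\frac h\sigma,\qquad S=\sqrt{\frac{\E}{\rho+\E}}=\left[1+\frac{m\sigma}{(1+w)\E}\right]^{-1/2}.
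\ee
Then $F/(\tau H)=3S/\chi$, and (\ref{frw}) becomes
\be
q'=3\left(1-\frac S\chi\right),\qquad m'=-3(1+w)\left(m-\frac S\chi\right)-\frac{\sigma_q}{\sigma}\,m\,q'. \label{qm}
\ee
As $0\leq S<1$, we have $3(1-1/\chi)<q'\leq3$. The solution therefore exists for all $N$, and $q$ grows linearly with $N$. Since $\sigma_q/\sigma=O(1/q)$, the second equation shows that $m$ is bounded at late times. Hence $S=1+O(1/q)$, and the same equation then gives $m=1/\chi+O(1/q)$. Up to relative errors $O(1/q)$, we obtain
\be
H\simeq\frac{\chi F}{3\tau},\qquad \dot q\simeq\lambda F,\qquad \dot H=\frac{\kappa^2}{2}(\sigma-h)\simeq\lambda F_qH,\qquad \lambda=\frac{\chi-1}{\tau}. \label{asym}
\ee
The fluid is effectively phantom, and its equation of state parameter tends to $-1$ from below. Because $\int^\infty dq/(qF)$ converges, the second relation integrates to
\be
\int^{q}\frac{dq}{F(q)}=\lambda t+{\rm const}+o(1). \label{time}
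\ee

We have thus obtained the following criterion. {\it If $12\pi G\zeta\tau<1$, none of these solutions has a rip. If $12\pi G\zeta\tau>1$, every one of them ends in a Little Rip when $\int^\infty dq/F=\infty$, and in a Big Rip otherwise.}

For the linear law, (\ref{time}) gives
\be
H\simeq H_0\e^{\lambda t},\qquad \lambda=\sqrt{\frac{12\pi G\zeta}{\tau}}-\frac1\tau .
\ee
This is the first model of \cite{beno}, now reached for an open set of coefficients and independently of $w$. If $F=q\ln q$ for large $q$ we find $\ln H\simeq C\e^{\lambda t}$, which is their second model. If $F=q^n$ for large $q$, with $0<n<1$, we find $H\propto t^{n/(1-n)}$.
\medskip

\noindent {\it 4. Little Rip cosmology: causality.}---Call a state causal if the Hessian of $n_\mu X^\mu$ with respect to $\psi_A$ is positive definite for every covector which, in the rest frame of $v$, has components $n_\mu=(1,{\bf n})$ with $|{\bf n}|\leq1$. This is an open condition. It makes (\ref{sym}) symmetric hyperbolic with respect to every spacelike slice, with all characteristic speeds less than one.

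We compute the Hessian at $z=0$, and express it through the first variations $\delta T=-T\delta\omega/\omega$, $\delta{\bf u}=\delta\boldsymbol{\beta}/\omega$ and $\delta q$. Since $p\propto(\omega^2-|\boldsymbol{\beta}|^2)^{-(1+w)/2w}$, the part $p\beta^\mu$ contributes $\omega h[(\delta T/T)^2/w+|\delta{\bf u}|^2]$ to the time component, and $2\omega h(\delta T/T)\delta{\bf u}$ to the spatial components. In $Y^0$, the term $\omega f(y/\omega)$ contributes $\omega f_{MM}\delta M^2=\omega(\sigma/\phi)\delta q^2$, where we used $Mf_{MM}=\E_M$. The other term in $Y^0$ gives $\omega\phi\Pi_q|\delta{\bf u}|^2$. Finally, ${\bf Y}=\Pi\boldsymbol{\beta}$ gives $2\omega\Pi_q\delta q\,\delta{\bf u}$. Altogether,
\be
\frac{n_\mu\delta^2X^\mu}{\omega}=\frac hw\left(\frac{\delta T}{T}\right)^2+\frac\sigma\phi\,\delta q^2+I|\delta{\bf u}|^2+2\,\delta P\;{\bf n}\cdot\delta{\bf u}, \label{hess}
\ee
where $I=h+\phi\Pi_q$ and $\delta P=h\,\delta T/T+\Pi_q\delta q$. Note that $\sigma/\phi>0$ for all $q>-\epsilon$. At given $\delta P$, the minimum of the first two terms is $\delta P^2/B$, with $B=wh+\phi\Pi_q^2/\sigma$. The speed of sound is therefore $c^2=B/I$, and the state is causal exactly when $I>B$, that is,
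\be
(1-w)h>\frac\phi\sigma(\sigma+\sigma_q)(2\sigma+\sigma_q). \label{causal}
\ee
At $q=0$ this is the IS condition $(1-w)h>K$. For $F=q$ and $\epsilon=1$ the inertia $I$ equals the total enthalpy $h-\sigma$, and the pole (\ref{pole}) reappears. For smaller $\epsilon$ the two are different. Along the solutions with $\chi>1$ we have $\phi\to\epsilon$ and $h/\sigma\to1/\chi$, so that $I/\sigma\to1/\chi-\epsilon$ and
\be
c^2\to\frac{w+\epsilon\chi}{1-\epsilon\chi}.
\ee
From now on we assume
\be
\chi>1,\qquad 2\epsilon\chi<1-w,\qquad \int^\infty\frac{dq}{F}=\infty . \label{range}
\ee
The limiting value of $c^2$ then lies in $(0,1)$, and every solution is causal at late times.

Causality can also be maintained at all intermediate times. Write (\ref{causal}) as $m>m_c(q)$, where $m_c\to2\epsilon/(1-w)$ as $q\to\infty$. Choose $m_1$ strictly between this limit and $1/\chi$. There is a $q_1$ such that, for $q\geq q_1$, we have $m_c<m_1$ and, by (\ref{qm}), $m'>0$ at $m=m_1$. The region $q\geq q_1$, $m>m_1$ is thus causal, and solutions cannot leave it. Now start from $q=0$, $\rho=\rho_0$. From $\rho'\geq-3(1+w)\rho$ and $q'\geq3(1-1/\chi)$ we get
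\be
\rho\geq\rho_0\exp\left[-\frac{(1+w)\chi q_1}{\chi-1}\right]\qquad\mbox{for }0\leq q\leq q_1 .
\ee
The right hand side of (\ref{causal}) is bounded on this interval. For large $\rho_0$, therefore, (\ref{causal}) holds on it, and $m>m_1$ at its end.

Our second conclusion is the following. {\it Under the conditions (\ref{range}), a universe which starts in local equilibrium at a sufficiently high density crosses the phantom divide and ends in a Little Rip, and it is causal at every instant.}
\medskip

\noindent {\it 5. More general cases: no symmetry.}---Fix a solution of section 3 which satisfies (\ref{range}) and is causal for all $t\geq0$. Take its spatial sections to be three-tori, and denote its variables by a bar. We perturb it arbitrarily, writing
\be
ds^2=-\e^{2L}dt^2+\gamma_{ij}(dx^i+b^idt)(dx^j+b^jdt),\qquad \sqrt{\det\gamma}=\bar a^3\e^J .
\ee
Let $n^\mu$ be the unit normal of the slices, and $\Theta^i{}_j=H\delta^i_j+\Sigma^i{}_j$ their extrinsic curvature, with $\Sigma$ traceless. The initial data are smooth fields $(\gamma,v^i;\Theta,\rho,u^i,q,\nabla_nv^i)$ obeying the Einstein constraints. We measure the perturbation of the first two in the Sobolev space $W^{k+1,2}$, and that of the others in $W^{k,2}$. Such data are plentiful. Indeed, since $I>0$, the constraints can be solved algebraically for $\rho$ and $u^i$, given any sufficiently small smooth perturbation of the other fields.

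As in the stability proofs for accelerating universes in \cite{ringstrom}, we use a generalized wave gauge. We combine a rough bound on high derivatives with pointwise estimates by interpolation, an idea taken from work on Big Bang formation \cite{frs}.

(a) {\it The reduced equations.} We impose a damped wave gauge, similar to that of \cite{ls},
\be
\partial_\mu(\sqrt{-g}\,g^{\mu i})=0,\qquad \partial_\mu(\bar a^{-3}\sqrt{-g}\,g^{\mu0})=-\bar H\e^{J-L}(6L+J). \label{gauge}
\ee
Initially we set $L=b^i=0$, and determine $\dot L$ and $\dot b^i$ from (\ref{gauge}). These conditions prescribe $\Gamma^\mu=g^{\alpha\nu}\Gamma^\mu_{\alpha\nu}$ as a function of $t$ and of the undifferentiated metric. Einstein's equations then reduce to quasilinear wave equations. Since $\nabla_\mu T^{\mu\nu}=0$ is one of our equations, the Bianchi identity propagates the gauge conditions and the constraints in the usual way \cite{friedrich}.

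We determine $v^0$ from the normalization, and keep the three spatial components of (\ref{veq}), which imply the fourth. We also use $\Delta^i{}_\nu\Box v^\nu=\Box v^i-(\nabla_\alpha v_\nu\nabla^\alpha v^\nu)v^i$. Second derivatives of the metric enter only through
\be
g^{\alpha\nu}\partial_\alpha\Gamma^i_{\nu\mu}=\partial_\mu\Gamma^i-R^i{}_\mu+(\mbox{terms quadratic in }\partial g),
\ee
and they are eliminated by (\ref{gauge}) and Einstein's equations. So the $v^i$ obey wave equations of the same type as the metric. Together with (\ref{sym}), we have a quasilinear symmetric hyperbolic system.

For such systems on the torus, with $k\geq3$, there is a unique local solution, which depends continuously on the data in $W^{k,2}$. It continues, and stays smooth, as long as this norm is bounded and the values remain in a compact set of hyperbolic states \cite{kato}. It is therefore enough to start at a late time, $N=N_0$, where from now on $N=\ln\bar a$ and a prime means $\partial/\partial N$.

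Refer all tensor components to the frame $(\partial_t,\bar a^{-1}\partial_i)$, and let $\varphi$ collect the deviations of $g_{\mu\nu}$ and $v^i$ from the background. Put
\be
\ell=\frac{1}{\bar a\bar H},\qquad W=\left(\ln\frac{\rho}{\bar\rho},\,u^i,\,q-\bar q\right),\qquad Z=(\varphi,\varphi',\ell\partial_i\varphi,W).
\ee
Divide the wave equations by $\bar H^2$, and write them in the standard symmetric first-order form. Contract (\ref{sym}) with $\partial\psi_A/\partial W$, and divide it by $\omega\bar\sigma\bar H$. Because the equations are covariant under constant rescalings of $x^i$, the scale factor enters only through $\ell\partial_i$. The system becomes
\be
A^0(N,Z)Z'+\ell A^i(N,Z)\partial_iZ=A^0(N,Z)\,\mathcal{G}(N,Z),\qquad \mathcal{G}(N,0)=0, \label{sys}
\ee
with symmetric matrices $A^\mu$.

We need uniform bounds on these coefficients. By (\ref{ident}), the relaxation law enters the contraction as
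\be
-\left(\frac{\delta\omega}{\omega}+\frac{\delta q}{\phi}\right)\left(\beta_\nu\nabla_\mu\pi^{\mu\nu}-\frac{\sigma F}{\tau T}\right),
\ee
so the large factor $\e^{q/\epsilon}$ never appears. Moreover, $\pi^{\mu\nu}+\E g^{\mu\nu}$ and all its $q$-derivatives are $O(\sigma)$, while $\nabla_\mu(\E g^{\mu\nu})=\sigma\nabla^\nu q$. For bounded $q-\bar q$, the functions $\E/\bar\E$, $F/\bar F$, $\sigma/\bar\sigma$ and $\phi/\epsilon$ tend to $1$ as $N\to\infty$, and their $q$-derivatives tend to $0$. Otherwise the background enters only through the quantities
\be
\bar m\to\frac1\chi,\qquad \bar q'\to3-\frac3\chi,\qquad \frac{\bar F}{\tau\bar H}\to\frac3\chi,\qquad \frac{\kappa^2\bar\E}{\bar H^2}\to3,
\ee
and through $\bar H'/\bar H$, $\bar\rho'/\bar\rho$, $\kappa^2\bar\sigma/\bar H^2$ and $1/(\tau\bar H)$, which tend to zero. Hence, for $Z$ in a fixed small ball, $A^\mu$ and $\mathcal{G}$ converge as $N\to\infty$, together with all their $Z$-derivatives. The explicit derivative $\partial_NA^0$ is bounded, because $A^0$ depends on $N$ only through $\bar q$ and $\bar m$. By (\ref{hess}) and (\ref{range}), we may choose the ball so that, at late times, all its states are causal and $A^0$ is uniformly positive definite.

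(b) {\it Spatial gradients.} Let $\|\cdot\|_k$ denote the $W^{k,2}$ norm, and let $\eta=\|Z(N_0)\|_k<1$. We work on an interval $[N_0,N_*)$ on which
\be
\|Z\|_\infty+\ell\|\partial Z\|_\infty\leq\delta_* . \label{boot}
\ee
The constants will be chosen in this order: $k$ large, $N_0$ large, $\delta_*$ small, $\eta$ small.

Define $E_k^2=\sum\int\partial^jZ\cdot A^0\partial^jZ\,d^3x$, summed over all spatial derivatives of order at most $k$. It is equivalent to $\|Z\|_k^2$, with constants independent of $k$. Put $\mathcal{B}^i=(A^0)^{-1}A^i$. Differentiating (\ref{sys}) and integrating by parts gives
\begin{align}
(E_k^2)'={}&\sum\int\partial^jZ\cdot\left[(A^0)'+\ell\,\partial_i(A^i)\right]\partial^jZ\nonumber\\
&+2\sum\int\partial^jZ\cdot A^0\left(\partial^j\mathcal{G}-\ell\,[\partial^j,\mathcal{B}^i]\partial_iZ\right).
\end{align}
The matrix in the first line is bounded independently of $k$, and so is $\mathcal{G}_Z(N,0)$. The Moser inequalities \cite{kato} give
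\begin{align}
\|\mathcal{G}-\mathcal{G}_Z(N,0)Z\|_k&\leq C_k\|Z\|_\infty\|Z\|_k,\nonumber\\
\|[\partial^j,\mathcal{B}^i]\partial_iZ\|_0&\leq C_k\|\partial Z\|_\infty\|Z\|_k .
\end{align}
Thus $E_k'\leq(C_0+C_k\delta_*)E_k$, where $C_0$ depends neither on $k$ nor on $N_0$. For $C_k\delta_*\leq1$ we obtain
\be
\|Z\|_k\leq C\eta\,\e^{(C_0+1)(N-N_0)}. \label{top}
\ee
The Gagliardo--Nirenberg inequality states that $\|\partial Z\|_\infty\leq C_k\|Z\|_\infty^{1-\vartheta}\|Z\|_k^\vartheta$, with $\vartheta=1/(k-3/2)$. Fix $k$ so that $\vartheta(C_0+1)\leq1/4$. At late times $\ell$ decreases at least as fast as $\e^{-N}$, while $\bar q$ grows only linearly. Therefore
\be
\bar q\,\ell\,\|\partial Z\|_\infty=O(r),\qquad r\equiv\eta^\vartheta\e^{-(N-N_0)/2}. \label{grad}
\ee
In particular the components $\ell\partial_i\varphi$ of $Z$ are $O(r)$. At each fixed $x$, then, $Z$ obeys the equations of a homogeneous universe up to errors $O(r)$.

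We now estimate these equations one at a time. All bounds are uniform in $x$, $N$, $N_*$ and $\eta$. Constants multiplying $r$ or $\eta^\vartheta$ may depend on $N_0$. The symbol $\sm$ stands for a factor that can be made as small as we wish by taking $N_0$ large and $\delta_*$ small.

(c) {\it Velocities and shear.} For $\tilde b^i=\bar a\,\e^{J-L}b^i$, the first gauge condition reads $\tilde b'+2\tilde b=O(r)$. Hence $g_{0i}$ and $g_{0i}'$ are $O(r)$.

The momentum constraint shows that the momentum density is $\kappa^{-2}\bar H^2O(\ell|\partial Z|)$. As $\bar H^2/(\kappa^2\bar\sigma)=O(\bar q)$, this is $\bar\sigma\,O(r)$. By (\ref{pi}), the same density, divided by $\bar\sigma$, equals $(\bar I/\bar\sigma+\sm){\bf u}+O(|{\bf v}|+|g_{0i}|)$. Since $\bar I/\bar\sigma\to1/\chi-\epsilon>0$, it follows that
\be
|{\bf u}|\leq C|{\bf v}|+O(r). \label{uv}
\ee

Consider next a small homogeneous velocity ${\bf v}$ on an FRW metric. To first order, $\nabla_\alpha v_\nu\nabla^\alpha v^\nu=3H^2$, and the spatial part of $\Box v$ is $-\ddot{\bf v}-3H\dot{\bf v}+H^2{\bf v}$. The first term of (\ref{veq}) is thus $-(\ddot{\bf v}+3H\dot{\bf v}+2H^2{\bf v})$, as is familiar from vector-tensor cosmology \cite{kanno}. The other two terms are suppressed by powers of $1/(\tau\bar H)$, and the velocity-dependent part of the matter source by $\kappa^2\bar\sigma/\bar H^2$. By reflection symmetry, every term of the homogeneous equation for ${\bf v}$ contains one of the factors ${\bf v}$, ${\bf v}'$, ${\bf u}$, $g_{0i}$, $g_{0i}'$. Using (\ref{uv}), we conclude that
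\be
|{\bf v}''+3{\bf v}'+2{\bf v}|\leq\sm\,(|{\bf v}|+|{\bf v}'|)+O(r).
\ee
The characteristic exponents are $-1$ and $-2$. Hence ${\bf v}$, ${\bf v}'$ and ${\bf u}$ are $O(r)$.

The anisotropic stress is now $\bar\sigma\,O(r)$, and the traceless Einstein equation gives
\be
(\Sigma/\bar H)'=-(3+\sm)\,\Sigma/\bar H+O(r).
\ee
So $\Sigma/\bar H=O(r)$. The unimodular metric $\hat\gamma=\gamma/(\det\gamma)^{1/3}$ then obeys $\hat\gamma'=O(r)$. It converges uniformly, and stays within $O(\eta^\vartheta)$ of the flat metric.

(d) {\it Density and strain.} The definition of $H$ and the Hamiltonian constraint give
\be
1+\frac{J'}{3}=\e^L\frac{H}{\bar H}+O(r),\qquad 3H^2=\kappa^2(\rho+\E)\,[1+O(r)]. \label{ham}
\ee
If the gradients and the velocities are dropped, the fluid equations are the first two of (\ref{frw}), with proper time in place of $t$. Consequently, as functions of the local e-folding number $\tilde N=N+J/3$, the variables $q$ and $m$ satisfy (\ref{qm}) up to errors $O(r)$. By (\ref{F}), the derivatives of the right hand sides of (\ref{qm}) are
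\be
\frac{\partial q'}{\partial q},\ \frac{\partial m'}{\partial q}=O(q^{-2}),\qquad \frac{\partial q'}{\partial m}=O(q^{-1}),\qquad \frac{\partial m'}{\partial m}=-3(1+w)+O(q^{-1}).
\ee
For $d_1=|q-\bar q(\tilde N)|$ and $d_2=|m-\bar m(\tilde N)|$ this implies
\be
\frac{dd_1}{d\tilde N}\leq\frac{Cd_1}{\bar q^2}+\sm\,d_2+O(r),\qquad \frac{dd_2}{d\tilde N}\leq-2d_2+\frac{Cd_1}{\bar q^2}+O(r).
\ee
Add the two inequalities. Both $\bar q^{-2}$ and $r$ are integrable, so Gronwall's lemma gives $d_1+d_2=O(\eta^\vartheta)$. The second inequality then gives $d_2=O(\eta^\vartheta/\bar q^2)$. The logarithmic derivatives of $\E$ and $\sigma$ with respect to $q$, and the derivative of $\bar m$ with respect to $N$, are $O(1/\bar q)$. Comparing with the background at time $N$, we therefore find
\be
|q-\bar q|\leq C|J|+O(\eta^\vartheta),\qquad \left|\ln\frac{H}{\bar H}\right|+\left|\ln\frac{\rho}{\bar\rho}\right|\leq\frac{C|J|+O(\eta^\vartheta)}{\bar q}. \label{scal}
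\ee

(e) {\it Lapse and volume.} The second gauge condition is $J'-L'=6L+J+O(r)$. With (\ref{ham}) and (\ref{scal}) it gives
\be
J'=3L+\mathcal{R}_1,\qquad L'=-3L-J+\mathcal{R}_2,
\ee
where $|\mathcal{R}_{1,2}|\leq\sm\,(|L|+|J|)+O(\eta^\vartheta/\bar q)$. The eigenvalues of the linear part are $(-3\pm i\sqrt3)/2$. Hence $L$, $J$, $L'$ and $J'$ are $O(\eta^\vartheta/\bar q)$.

Every component of $Z$ has now been bounded by $O(\eta^\vartheta)$. For small $\eta$ this bound and (\ref{grad}) improve (\ref{boot}) by a factor two. By continuity and (\ref{top}), the solution exists for all $N$, and all the estimates above hold on it.

(f) {\it Completeness.} Along a future-directed causal geodesic with affine parameter $\varsigma$, let $P=-n_\mu dx^\mu/d\varsigma$, and let ${\bf p}$ be the spatial momentum, so that $|{\bf p}|\leq P$. Then
\be
\frac{dP}{d\varsigma}=-\Theta({\bf p},{\bf p})-P\,{\bf p}\cdot\nabla L,\qquad \frac{dt}{d\varsigma}=\e^{-L}P .
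\ee
The form $\Theta$ is positive, and $|\nabla L|=\bar H\,O(r)$ for the spatial gradient. Thus $d\ln P/dN\leq O(r)$, and $P$ is bounded. So is $dt/d\varsigma$. Since $t$ runs to infinity by (\ref{range}), the geodesic is complete.

This establishes our main result. {\it Assume (\ref{range}), and take any FRW solution of section 3 which is causal for $t\geq0$. There is an integer $k$ such that all smooth data on the three-torus which obey the constraints, and are sufficiently close to its data in $W^{k+1,2}\times W^{k,2}$, have a future geodesically complete development. The fluid is causal and obeys the second law throughout. As $t\to\infty$, uniformly in space,}
\be
\frac{H}{\bar H}\to1,\quad \frac{\rho}{\bar\rho}\to1,\quad \e^L\to1,\quad |{\bf u}|+|{\bf v}|+\frac{|\Sigma|}{\bar H}=O(\bar a^{-1/2}), \label{final}
\ee
{\it while $q-\bar q$ stays bounded and $\bar a^{-2}\gamma_{ij}$ converges. In particular, every such universe ends in a Little Rip.}
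\medskip

\noindent {\it 6. On the physics of the causal viscous LR.}---The origin of the threshold can be read off from (\ref{frw}). The expansion does work against the tension at the rate $3H\sigma$, and the part $\sigma F/\tau$ is turned into heat. The remainder is stored. The stored energy gravitates, and so increases $H$. When it dominates, the dissipated fraction of the work is $1/\chi$. For $\chi<1$ relaxation wins, as it does in Eckart's theory with constant $\zeta$. For $\chi>1$ the stored energy keeps growing, although a fixed fraction of the work continues to be dissipated.

For the linear law, (\ref{stored}) gives $\Pi=-\E-\sqrt{2K\E}$. This is the equation of state postulated for dark energy in \cite{frampton}. Here it describes the non-equilibrium stress of a fluid with positive equilibrium pressure. Taken by itself it would have an imaginary speed of sound. In our fluid the negative enthalpy is carried mostly by the frame $v$, which responds only with a delay, and short sound waves feel the positive inertia $I$.

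The inertial force argument of \cite{beno} extends to the inhomogeneous solutions. By (\ref{grad}) and (\ref{final}), the Gauss and Codazzi equations give $R_{ijkl}=\bar H^2(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})+o(\bar H^2)$ and $R_{0ijk}=o(\bar H^2)$ in an orthonormal frame adapted to $n$. Einstein's equations give $R_{ij}=3\bar H^2\delta_{ij}+o(\bar H^2)$, and hence $R_{0i0j}=-\bar H^2\delta_{ij}+o(\bar H^2)$. The leading part of the curvature is Lorentz invariant, and by step (f) each freely falling observer has a bounded Lorentz factor relative to $n$. For any such observer, a test particle of mass $m_0$ at a small distance $l$ feels the outward tidal force
\be
F_{\rm inert}=m_0\,l\,\bar H^2\,[1+o(1)] .
\ee
It exceeds any given binding force after a finite proper time, and yet it never diverges at a finite time.

Some limitations should be stated. The fluid is phenomenological. We have no microscopic derivation of (\ref{pi}) or (\ref{veq}), and the LR lies far from equilibrium. As in IS theory, causality holds on an open set of states, and not on all of them. The stability result concerns small perturbations and $0<w<1$. The borderline case $\chi=1$ has not been treated, and no comparison with observations has been attempted.

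To summarize, the viscous Little Rip of \cite{beno} requires neither an acausal pressure nor an exact relation between the viscosity and Newton's constant. A fluid with an ordinary equation of state and constant transport coefficients produces it whenever $12\pi G\zeta\tau>1$. In the open range (\ref{range}) it can do so causally, with increasing entropy, and the outcome persists under all sufficiently small inhomogeneous perturbations.

\end{document}
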